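\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\tO}{\tilde O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\title{Optimal Quantum-Inspired Algorithms for Ridge Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the cost of ridge regression on a matrix held in the
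length-squared sampling data structure of quantum-inspired algorithms.
Let $\psi=\norm{A}_F^2/(\lambda+\sigma_{\min}^2)$. We obtain relative error
$\eps$ in time $O(\psi^2\Gamma/\eps^2)$, where $\Gamma$ measures the residual
and equals one for a consistent linear system, and we prove that this is
optimal up to a constant factor. With $\kappa$ the condition number, Chepurko,
Clarkson, Horesh, Lin and Woodruff needed time $\tO(\psi^2\kappa^2/\eps^4)$,
and the best later bound was $\tO(\psi^2\kappa^2/\eps^2)$, for consistent
systems only. For sampling from the solution with total variation error
$\delta$, we show that the optimal worst-case time is
$\tilde\Theta(\psi^2\Gamma/\delta)$. If the columns and the right-hand side
can also be sampled, the expected time is only polylogarithmic in $1/\delta$,
as it is for quantum algorithms.
\end{abstract}

\section{Introduction}

Quantum algorithms for recommender systems and low-rank regression
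\cite{KP17,CGJ19} keep the input matrix $A$ in a collection of binary trees,
and then run in time polylogarithmic in its dimensions. Tang \cite{Tan19}
showed that a classical algorithm can do the same, since the trees support
length-squared sampling \cite{FKV04}. The remaining quantum advantage lies in
the dependence on the other parameters. For regression these are the Frobenius
condition number $\sqrt\psi$, the spectral condition number $\kappa$, the
accuracy $\eps$, and the size of the residual.

Chepurko, Clarkson, Horesh, Lin and Woodruff \cite{CCH22} solved ridge
regression in this model in time $\tO(\psi^2\kappa^2/\eps^4)$, by running
conjugate gradient on a sampled submatrix. For consistent systems without
regularization, the bound has since become $\tO(\psi^2\kappa^2/\eps^2)$
\cite{SM22,CKR25}. Recently Chakrabarti, Herman, Kim and Ozgul \cite{CHKO26}
showed that sampling from the solution takes $\Omega(\psi^2/\log\psi)$ queries
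when $\kappa$ and the error are constant. This fixes the exponent of $\psi$.
It leaves open the other factors, of which $\kappa^2$ alone can be as large
as $\psi$.

\begin{quote}
\emph{Question 1: What is the cost of ridge regression in this model, as a
function of all the parameters together?}
\end{quote}

One gap is exponential. A quantum algorithm samples from the solution in time
polylogarithmic in the inverse error, while the classical bounds above are
polynomial in it. This was pointed out, for example, in \cite{GST22}.

\begin{quote}
\emph{Question 2: Can a classical algorithm sample from the solution with
polylogarithmic dependence on the error?}
\end{quote}

\subsection{Our Results}

We answer Question 1 up to a constant factor. The answer to Question 2 is no
for worst-case time and yes for expected time.

\begin{problem}[Ridge Regression]
The input is a nonzero $A\in\R^{n\times d}$, a matrix $B\in\R^{n\times d'}$, a
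weight $\lambda\ge0$, and a lower bound $\sigma\ge0$ on the nonzero singular
values of $A$, with $\mu=\lambda+\sigma^2>0$. The goal is to approximate
$X^*=(A^\top A+\lambda I)^+A^\top B$, the least-norm minimizer of
$\norm{AX-B}_F^2+\lambda\norm{X}_F^2$. When $d'=1$ we write $b$ and $x^*$.
\end{problem}

\begin{definition}[Dynamic Data Structure Models]
In the \emph{row model}, one operation reads an entry of $A$ or $B$, reads
$\norm{A_{i,*}}$ or $\norm{A}_F$, draws a row $i$ with probability
$p_i=\norm{A_{i,*}}^2/\norm{A}_F^2$, or draws a position $j$ in a given row
$i$ with probability $A_{ij}^2/\norm{A_{i,*}}^2$. The \emph{two-sided model}
also provides the norm and sampling operations for $A^\top$ and $B^\top$.
\end{definition}

The row model is that of \cite{CCH22}. Binary trees support either model, as
well as turnstile updates, in $O(\log(nd))$ time per operation \cite{Tan19}.
We give unit cost to these operations, to real arithmetic, and to drawing a
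uniform random number. Put
\[
\psi=\max\Big\{1,\frac{\norm{A}_F^2}{\mu}\Big\},\qquad
\kappa^2=\frac{\lambda+\norm{A}^2}{\mu},\qquad
\Delta=\norm{X^*}_F^2+\frac{\norm{B-AX^*}_F^2}{\mu}.
\]
Whenever $\Gamma$ appears, we assume that $X^*\ne0$ and that the algorithm is
given a number $\Gamma\ge\Delta/\norm{X^*}_F^2$. A \emph{consistent system}
has $\lambda=0$ and $AX^*=B$, so that we can take $\Gamma=1$. For a vector
$x\neq0$, let $\cD_x$ be the distribution $\cD_x(j)=x(j)^2/\norm{x}^2$.

\begin{theorem}[Dynamic Ridge Regression]\label{thm:main}
For $\eps\in(0,1]$, there is an algorithm in the row model with expected time
$O(d'\psi^2/\eps^2)$ that returns a row sampling matrix $S$, with
$O(\psi/\eps^2)$ rows in expectation, and a matrix $\tilde X$, such that
\[
\E[A^\top S^\top\tilde X]=X^*\qquad\text{and}\qquad
\E\norm{A^\top S^\top\tilde X-X^*}_F^2\le\eps^2\Delta .
\]
\end{theorem}

By Markov's inequality, all three bounds hold up to constants with probability
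$99/100$. Theorem 4 of \cite{CCH22} has the same form of output. It takes time
$\tO(d'\psi^2\kappa^2\eps^{-4}\log d)$, and its error is
$O(\eps\gamma)\norm{X^*}_F$ plus an additive term, where the parameter used in
its proof is $\gamma^2=\norm{B}_F^2/(\norm{AX^*}_F^2+\lambda\norm{X^*}_F^2)$.
The normal equations give
$\norm{B}_F^2=\norm{B-AX^*}_F^2+\norm{AX^*}_F^2+2\lambda\norm{X^*}_F^2$, so
\[
\Delta\le\big(1+\kappa^2(\gamma^2-1)\big)\norm{X^*}_F^2
\le\kappa^2\gamma^2\norm{X^*}_F^2 .
\]
Thus on every input we meet their guarantee, without the additive term, in
time smaller by a factor of at least $\eps^{-2}$. When $\Gamma=O(1)$ the
factor is $\kappa^2\eps^{-2}$. The output is also cheap to use.

\begin{corollary}[Access to the Solution]\label{cor:access}
Let $d'=1$ and $\eps\le1/2$. In the row model and in time
$O(\psi^2\Gamma/\eps^2)$, we can build a representation of a vector $y$ for
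which the following holds with probability $9/10$. We have
$\norm{y-x^*}\le\eps\norm{x^*}$, and an entry of $y$ or a sample from $\cD_y$
takes expected time $\tO(\psi\Gamma/\eps^2)$. For consistent systems an entry
or a sample takes expected time $\tO(\psi)$.
\end{corollary}

\begin{table}[htb]
\centering
\caption{Running times for consistent systems with $d'=1$ and relative error
$\eps$. Factors of $\log(nd)$ are omitted. The algorithm of \cite{CKR25} also
reads column norms.}
\medskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
\hline
 & Construction & Entry & Sample\\ \hline
\cite{GST22} & $\tO(\psi^3\kappa^2/\eps^4)$ & $\tO(\psi\kappa^2/\eps^2)$
 & $\tO(\psi^3\kappa^6/\eps^4)$\\
\cite{CCH22} & $\tO(\psi^2\kappa^2/\eps^4)$ & $\tO(\psi\kappa^2/\eps^2)$ & --\\
\cite{CKR25} & $\tO(\psi^2\kappa^2/\eps^2)$ & $\tO(\psi)$
 & $\tO(\psi^2\kappa^6)$\\ \hline
Corollary~\ref{cor:access} & $O(\psi^2/\eps^2)$ & $\tO(\psi)$ & $\tO(\psi)$\\
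\hline
\end{tabular}
\end{table}

Next we consider the task that a quantum algorithm performs. A
\emph{$\delta$-sampler} outputs one index whose distribution is within total
variation distance $\delta$ of $\cD_{x^*}$.

\begin{theorem}[Sampling from the Solution]\label{thm:sample}
Let $d'=1$ and $\delta\in(0,1/2)$.
\begin{enumerate}
\item[(a)] In the row model there is a $\delta$-sampler that always halts in
time $\tO(\psi^2\Gamma/\delta)$.
\item[(b)] In the two-sided model there is a $\delta$-sampler with expected
time $O(\psi^2\Gamma\log^{O(1)}(2\psi\Gamma/\delta))$.
\end{enumerate}
\end{theorem}

These bounds are tight already for well-conditioned least squares.

\begin{theorem}[Lower Bounds]\label{thm:lower}
There is a constant $c>0$ such that the following holds for all $\psi\ge16$,
$\Gamma\ge1$ and $\eps,\delta\in(0,c]$. Consider algorithms in the two-sided
model that work on all inputs, of any dimensions, with $d'=1$, $\lambda=0$,
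$\sigma=1/2$, $\norm{A}\le2$, $\norm{A}_F^2/\mu\le\psi$ and
$\Delta\le\Gamma\norm{x^*}^2$.
\begin{enumerate}
\item[(a)] Suppose an algorithm builds a representation, of any kind, of a
vector $y$ with $\norm{y-x^*}\le\eps\norm{x^*}$ with probability $2/3$. Then
building it and evaluating one entry takes $\Omega(\psi^2\Gamma/\eps^2)$
operations in the worst case.
\item[(b)] A $\delta$-sampler takes
$\Omega\big(\psi^2\Gamma/(\delta\log(\psi/\delta))\big)$ operations in the
worst case.
\end{enumerate}
\end{theorem}

Part (a) matches Corollary~\ref{cor:access} up to a constant, and part (b)
matches Theorem~\ref{thm:sample}(a) up to logarithms. A $(c/2)$-sampler that
is stopped at $2/c$ times its expected time is a $c$-sampler, so
Theorem~\ref{thm:sample}(b) is also optimal up to logarithms. We do not
determine those logarithms, or the best dependence on $d'$.

Finally, the method applies to recommender systems. There one samples from a
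row of $A$ after removing the singular values below a threshold $\tau$.

\begin{theorem}[Sampling from a Low-Rank Approximation]\label{thm:lra}
There is a fixed $\varphi:[0,\infty)\to[0,1]$, equal to $0$ on $[0,5/6]$ and
to $1$ on $[1,\infty)$, with the following property. Let
$A_\tau=A\,\varphi(\sqrt{A^\top A}/\tau)$ and
$\psi_\tau=\max\{1,\norm{A}_F^2/\tau^2\}$. Given $i$ and $\eps\in(0,1]$, in
the row model and in expected time $O(\psi_\tau^2/\eps^2)$, we can build a
representation of a vector $y$ with $\E y=(A_\tau)_{i,*}^\top$ and
$\E\norm{y-\E y}^2\le\eps^2\norm{A_{i,*}}^2$. With probability $9/10$, a
sample from $\cD_y$ then takes expected time
$\tO(\psi_\tau/\eps^2+\psi_\tau\norm{A_{i,*}}^2/\norm{y}^2)$.
\end{theorem}

For a threshold of the same width, the construction in \cite{BT24} takes time
$\tO(\psi_\tau^2(\norm{A}/\tau)^7/\eps^2)$. The relative-error rank-$k$
guarantee in \cite{CCH22} is a different one, and we do not address it.

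\subsection{Related Work}

\paragraph{Quantum-Inspired Linear Algebra.}
General frameworks for dequantization appear in \cite{CGL20,BT24}. Gily\'en,
Song and Tang \cite{GST22} ran stochastic gradient descent on a short
combination of rows. Shao and Montanaro \cite{SM22} used the Kaczmarz method,
and stated the bound $\tO(\psi^2\kappa^2/\eps^2)$ in a 2023 revision. Chen et
al.\ \cite{CKR25} questioned that analysis and proved the bound for a modified
algorithm. Mande and Shao \cite{MS25} proved a lower bound of
$\tilde\Omega(\psi)$. Theorem~\ref{thm:lower}(b) for constant $\delta$ and
$\Gamma$ is due to \cite{CHKO26}. Our hard instances share their design, a
block of unknown signs coupled to a Hadamard block. The new points are the
dependence on the error and on $\Gamma$, and the absence of a logarithm in
part (a).

\paragraph{Stochastic Iterations and Unbiased Estimation.}
Sampling a row and a column in each step of a primal-dual method is standard
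for matrix games \cite{CHW12,CJST19}. Our iteration resembles Campbell's
random product formula \cite{Cam19}, and its random duration resembles that of
randomized Hamiltonian Monte Carlo \cite{BS17}. Its damped form is a
heavy-ball method \cite{Pol64}. We remove bias by randomly truncating a
series, as in \cite{RG15}. Column sampling that depends on the current iterate
is studied in \cite{MLD26}, with running times that depend on the dimensions.
Lemma~\ref{lem:coin} is an approximate Bernoulli factory. No exact one exists
for that function \cite{KO94}, although a quantum one does \cite{DJR15}.

\section{Outline}

Section~\ref{sec:prelim} fixes notation and states three sampling tools.
Sections~\ref{sec:ridge}--\ref{sec:lra} describe the algorithms, and
Section~\ref{sec:lower} describes the hard instances. The proofs are in the
appendices, in the same order.

\section{Preliminaries}\label{sec:prelim}

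We write $x(j)$ for an entry of a vector, $x^{\circ2}$ for its entrywise
square, and $F=\norm{A}_F$. The notation $\tO$ hides polylogarithmic factors
in $\psi$ (or $\psi_\tau$), $\Gamma$, $1/\eps$ and $1/\delta$. Dividing
$A,B,\sigma$ by $\sqrt\mu$ and $\lambda$ by $\mu$ does not change $X^*$,
$\psi$ or $\Delta$. In the regression algorithms we therefore assume
\[
\lambda+\sigma^2=1,\qquad\text{so that}\qquad\psi=\max\{1,F^2\}.
\]

A \emph{representation} of $x$ is an expression $x=v_1+\dots+v_s$ in which
each term allows us to read an entry, read the norm, and sample from
$\cD_{v_t}$ in constant time. Multiples of rows of $A$ are such terms. The
\emph{size} is $s$ and the \emph{weight} is $L=\sum_t\norm{v_t}$. An entry of
$x$ takes time $O(s)$.

\begin{lemma}[Sampling from a Sum]\label{lem:trial}
Let $x$ have a representation of size $s$ and weight $L$, and let
$\Lambda\ge4L$ be positive. After $O(s)$ preprocessing, each call to a
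procedure $\textsc{Trial}(x,\Lambda)$ independently returns $j$ with
probability $x(j)^2/\Lambda^2$, and otherwise returns nothing. A call takes
time $O(s)$, and expected time $O(\log(2s)+s\norm{x}^2/\Lambda^2)$. Hence a
sample from $\cD_x$ takes expected time $O(s+L^2\log(2s)/\norm{x}^2)$.
\end{lemma}

The bound for the usual rejection sampler \cite{Tan19} is
$s^2\sum_t\norm{v_t}^2/\norm{x}^2$, which is at least $sL^2/\norm{x}^2$. We
gain by rejecting most proposals after reading only a few terms.

\begin{lemma}[Unbiased Vectors]\label{lem:tv}
If $\E Y=x\ne0$, then
$\norm{\E\cD_Y-\cD_x}_1\le12\,\E\norm{Y-x}^2/\norm{x}^2$. Here $\cD_0$ may be
any distribution.
\end{lemma}

\begin{lemma}[Squaring a Bias]\label{lem:coin}
Given $\xi\in(0,1/2)$ and independent random signs with unknown mean $\theta$,
we can accept with probability within $2\xi$ of $\theta^2$, using
$O(\log(1/\xi))$ signs and time in expectation.
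\end{lemma}

We also use the following consequence of \cite[Theorem 3.4]{Pin94}. Suppose a
martingale in Euclidean space starts at $0$, has increments of norm at most
$a$, and the conditional second moments of its increments sum to at most $v$
almost surely. Then its final value $Z$ satisfies
\begin{equation}\label{eq:bern}
\Pr[\norm{Z}\ge r]\le2\exp\big(-r^2/(2v+2ar/3)\big).
\end{equation}

\section{Dynamic Data Structures for Ridge Regression}\label{sec:ridge}

Let $d'=1$. For pairs $z=(x,y)\in\R^d\times\R^n$, consider the iteration
\begin{equation}\label{eq:flow}
z_{t+1}=(I+hK)z_t+hf,\qquad
K=\begin{pmatrix}0&A^\top\\-A&0\end{pmatrix},\qquad f=(0,b).
\end{equation}
Since $K$ is skew-symmetric, it changes $\norm{z}^2$ only at order $h^2$. This
remains true when $K$ is replaced by one sampled row and one sampled column,
and the growth is then governed by $F$ alone. This is why $\kappa$ does not
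appear in our bounds.

The row model does not give column norms. Algorithm~\ref{alg:pass} therefore
draws all its rows in advance, and samples columns from the rows it has not
yet used.

\begin{algorithm}[htb]
\caption{$\textsc{Pass}(x_0,b,h,T)$}\label{alg:pass}
{\bf Input:} a representation of $x_0$, a vector $b$, a step $h>0$, an integer
$T\ge0$\\
{\bf Output:} the representation of $x_0$ with $T$ multiples of rows of $A$
appended
\begin{algorithmic}[1]
\STATE Draw rows $i_1,\dots,i_{T+1}$ independently from $p$
\STATE $x\gets x_0$, \ $R\gets\{1,\dots,T+1\}$
\STATE For $l\in R$: \ $a_l\gets A_{i_l,*}^\top/\sqrt{p_{i_l}}$, \
$\beta(l)\gets b(i_l)/\sqrt{p_{i_l}}$, \ $y(l)\gets0$
\COMMENT{$a_l$ is implicit; $\norm{a_l}=F$}
\FOR{$t=0,\dots,T-1$}
\STATE Draw $j$ with probability
$q(j)=\frac{1}{|R|F^2}\sum_{l\in R}a_l(j)^2$, and set $\xi\gets x(j)/q(j)$
\STATE Draw $l^*$ uniformly from $R$, set $x\gets x+h\,y(l^*)\,a_{l^*}$, and
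remove $l^*$ from $R$
\STATE For $l\in R$: \ $y(l)\gets y(l)+h\,(\beta(l)-\xi\,a_l(j))$
\ENDFOR
\STATE return $x$
\end{algorithmic}
\end{algorithm}

To draw $j$, we pick a uniform label in $R$ and sample from its row. If $x_0$
has size $s$, a pass takes time $O((T+1)(T+1+s))$. Let $x_t,y_t,R_t$ be the
state after $t$ steps. Write
$\ip{g}{g'}_t=|R_t|^{-1}\sum_{l\in R_t}g(l)g'(l)$, and let $\norm{\cdot}_t$ be
the corresponding norm.

\begin{lemma}[Analysis of a Pass]\label{lem:pass}
Fix $x_0,u\in\R^d$, and let $e_t=\E[\norm{x_t-u}^2+\norm{y_t}_t^2]$ and
$M=\norm{u}^2+10\norm{b-Au}^2$.
\begin{enumerate}
\item[(a)] $\E x_T$ is the first block of $z_T$ in \eqref{eq:flow}, where
$z_0=(x_0,0)$.
\item[(b)] If $b=0$ and $u=0$, then $e_t\le(1+h^2F^2)^t\norm{x_0}^2$.
\item[(c)] If $h=1/(16\psi)$, then
$e_t+M\le(1+h/2)^t(\norm{x_0-u}^2+M)$.
\item[(d)] The appended weight $L_+$ satisfies
$\E L_+^2\le h^2F^2\,T(T-1)\max_{t<T}e_t$.
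\end{enumerate}
\end{lemma}

Let $\textsc{Prox}(x_0,b)$ be a pass with $h=1/(16\psi)$ and a random length,
$\Pr[T=t]=h(1+h)^{-t-1}$ for $t\ge0$. Put $Q=(I+A^\top A)^{-1}$.

\begin{lemma}[Proximal Step]\label{lem:prox}
For $u$ and $M$ as above, $w=\textsc{Prox}(x_0,b)$ satisfies
\[
\E w=Q(x_0+A^\top b),\qquad
\E\norm{w-u}^2\le2\norm{x_0-u}^2+M,\qquad
\E L_+^2=O\big(\psi(\norm{x_0-u}^2+M)\big).
\]
\end{lemma}

If $\sigma=0$, then $\textsc{Prox}(0,b)$ is already unbiased for $x^*$. In
general $x^*=\sum_{k\ge0}(\sigma^2Q)^kQA^\top b$, and
Algorithm~\ref{alg:ridge} estimates one random term of this series. For
Theorem~\ref{thm:main} we average independent runs.

\begin{algorithm}[htb]
\caption{$\textsc{RidgeEst}(b)$}\label{alg:ridge}
{\bf Input:} $A$ and $b$ in the row model, with $\lambda+\sigma^2=1$\\
{\bf Output:} a representation of an unbiased estimate of $x^*$
\begin{algorithmic}[1]
\STATE Draw $J\ge0$ with $\Pr[J=k]=2^{-k-1}$, and set
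$w_0\gets\textsc{Prox}(0,b)$
\FOR{$k=0,\dots,J-1$}
\STATE $w_{k+1}\gets\sigma^2\cdot{}$(average of $24$ independent runs of
$\textsc{Prox}(w_k,0)$)\\
\COMMENT{the terms of $w_k$ are common to the runs and are stored once}
\ENDFOR
\STATE return $2^{J+1}w_J$
\end{algorithmic}
\end{algorithm}

\section{Sampling from the Ridge Regression Solution}\label{sec:sample}

By Lemma~\ref{lem:tv}, an unbiased estimate with relative error $\sqrt\delta$
gives an $O(\delta)$-sampler. This leads to Theorem~\ref{thm:sample}(a).

For part (b), we propose an index $j$ from a rough solution and accept it by
Lemma~\ref{lem:coin}. The signs for that lemma must come from bounded, nearly
unbiased estimates of $x^*(j)$. Second moment bounds do not supply these.
Algorithm~\ref{alg:entry} therefore damps \eqref{eq:flow} and also samples
from the current iterate, which Lemma~\ref{lem:trial} makes affordable. Let
$D=\diag(\lambda I_d,I_n)$. Let $k_c=\norm{K_{*,c}}$ for $c\in[d+n]$, and let
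$\omega(j)=k_j/\sqrt\psi$ for $j\in[d]$. Then $k_j=\norm{A_{*,j}}$ for
$j\in[d]$, so $\norm{\omega}\le1$.

\begin{algorithm}[htb]
\caption{$\textsc{EntryEst}(\ell,j)$}\label{alg:entry}
{\bf Input:} $A$ and $b$ in the two-sided model, an integer $\ell$, an
optional target $j\in[d]$ with $k_j>0$\\
{\bf Output:} a representation of an estimate of $x^*$ (without a target, omit
the bracketed parts)
\begin{algorithmic}[1]
\STATE $h\gets1/(16\psi)$, \ $T\gets\lceil4\ell/h\rceil$, \ $z\gets0$
\FOR{$t=0,\dots,T-1$}
\STATE With $L$ the weight of $z$ and $N=1+\lceil16L^2\rceil$, make $N$ calls
to $\textsc{Trial}(z,\sqrt N)$
\STATE Draw one $c$ with probability $k_c^2/(2F^2)$ \ [and one with
probability $K_{jc}^2/k_j^2$]
\STATE Let $\mathcal H$ be the multiset of indices obtained in the last two
lines
\STATE If $|\mathcal H|>\ell^3$, abort and return $0$
\STATE $\hat z\gets\sum_{c\in\mathcal H}\mathbf e_c\,z(c)/\pi(c)$, where
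$\pi(c)=z(c)^2+k_c^2/(2F^2)\ [{}+K_{jc}^2/k_j^2]$
\STATE $z\gets(I-hD)z+hf+hK\hat z$
\ENDFOR
\STATE return the first block of $z$
\end{algorithmic}
\end{algorithm}

Here $\mathbf e_c$ is a standard basis vector. The terms of $z$ are a multiple
of $f$ and multiples of columns of $K$. Each of them lies in one block, so
$I-hD$ only shrinks its coefficient.

\begin{lemma}[Entrywise Estimates]\label{lem:entry}
Suppose $\Delta\le1$ and $\ell\ge C\log(2\psi)$ for a large enough constant
$C$. There is a vector $\bar x$, independent of the target, with
$\norm{\bar x-x^*}\le2e^{-\ell}$ and the following properties.
\begin{enumerate}
\item[(a)] Without the abort rule, the output $X$ has $\E X=\bar x$ and
$\Var X(j)=O(\omega(j)^2)$ for every $j$. If $j$ is the target, then
$|X(j)-\bar x(j)|=O(\ell\,\omega(j))$ with probability at least
$1-2e^{-\ell}$.
\item[(b)] With the rule, the algorithm aborts with probability at most
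$e^{-2\ell/3}$. The output always has size at most $\psi\ell^{O(1)}$ and
weight at most $\sqrt\psi\,\ell^{O(1)}$. The expected time is at most
$\psi^2\ell^{O(1)}$.
\end{enumerate}
\end{lemma}

\section{Sampling from a Low-Rank Approximation}\label{sec:lra}

A pass with $b=0$ and a Poisson length applies $\cos(t\sqrt{A^\top A})$ in
expectation. Other filters follow by averaging over $t$. Scale $A$ so that
$\tau=1$. Let $\chi$ be the indicator of $[-\frac{11}{12},\frac{11}{12}]$
convolved with six copies of the uniform density on
$[-\frac1{72},\frac1{72}]$, and let $\varphi=1-\chi$. By Fourier inversion,
\begin{equation}\label{eq:filter}
\chi(s)=\int_0^\infty g(t)\cos(st)\,dt,\qquad
g(t)=\frac{2\sin(11t/12)}{\pi t}\Big(\frac{\sin(t/72)}{t/72}\Big)^6 .
\end{equation}
Draw $t>0$ with density $\varrho(t)=6(1+t)^{-7}$, and draw $T$ from the
Poisson distribution with mean $\nu=t^2\psi_\tau$. With $x_0=A_{i,*}^\top$,
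the algorithm of Theorem~\ref{thm:lra} averages $O(1/\eps^2)$ independent
copies of
\begin{equation}\label{eq:lra}
x_0-\frac{g(t)}{\varrho(t)}\,\textsc{Pass}(x_0,0,t/\nu,T).
\end{equation}

\section{Lower Bounds}\label{sec:lower}

Let $k$ be the largest power of two with $16k\le\psi$, and let $H$ be an
orthogonal $k\times k$ matrix with entries $\pm1/\sqrt k$. Fix
$\alpha\in(0,1/40]$. For a hidden string $v\in\{0,1\}^k$, put
$\theta=\eta Hv/\sqrt k$, with $\eta$ chosen below. Let
$G\in\{\pm1\}^{N\times k}$ have independent entries, those in column $i$
having mean $\theta(i)$. If $\Gamma<2$, take $\eta=2\alpha$ and
\begin{equation}\label{eq:wide}
A=\begin{pmatrix}\mathbf 1^\top/\sqrt N&0\\G^\top/\sqrt N&-H\end{pmatrix},
\qquad b=\mathbf e_1 .
\end{equation}
If $\Gamma\ge2$, take $g=\frac12\sqrt{\Gamma-1}$, $\eta=\alpha/g$ and
\begin{equation}\label{eq:tall}
A=\begin{pmatrix}G/\sqrt N&0&0\\I&-H&0\\0&0&1\end{pmatrix},\qquad
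b=\begin{pmatrix}g\mathbf 1/\sqrt N\\0\\1\end{pmatrix}.
\end{equation}
In both cases $\norm{\theta}\le\eta\le1/20$ and $\eta^2\le8\alpha^2/\Gamma$.

\begin{lemma}[Hard Instances]\label{lem:hard}
For every $v$, the following holds with probability tending to one as
$N\to\infty$. The input meets the conditions of Theorem~\ref{thm:lower}, we
have $1\le\norm{x^*}\le2$, and the block $w$ of $x^*$ that multiplies $-H$
satisfies $\norm{w-\alpha v/\sqrt k}\le\alpha/100$.
\end{lemma}

So a typical entry of $w$ reveals a bit of $v$. Flipping that bit changes the
mean of each entry of $G$ by only $\eta/k$, which takes about $k^2/\eta^2$
queries to detect.

\appendix

\section{Preliminaries}

\begin{proof}[Proof of Lemma~\ref{lem:trial}]
We may assume $L>0$. Split each $v_t$ into $\lceil s\norm{v_t}/L\rceil$ equal
pieces. This gives at most $2s$ pieces, each of norm at most $L/s$. Pad with
zeros to $N$ pieces, where $N$ is a power of two in $[2s,4s)$, and multiply
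each piece by $N$. Now $x$ is the average of $N$ vectors of norm at most
$\Lambda$. For a set $C$ of them, let $u_C$ be their average.

A trial puts the vectors in uniformly random order, generated as needed by an
in-place shuffle. Let $C_k$ be the set of the first $2^k$, and let
$C_k'=C_{k+1}\setminus C_k$. With probability $\norm{u_{C_0}}^2/\Lambda^2$,
the trial draws $j$ from $\cD_{u_{C_0}}$ and enters level $0$. It advances
from level $k$ to level $k+1$ with probability
\[
\frac{2\,u_{C_{k+1}}(j)^2}{u_{C_k}(j)^2+u_{C_k'}(j)^2},
\]
which is at most one by convexity. It returns $j$ on reaching level
$\log_2N$, and returns nothing if it stops earlier.

We claim that, given the set $C_k$, the probability of reaching level $k$ with
index $j$ is $u_{C_k}(j)^2/\Lambda^2$. This holds for $k=0$. Suppose it holds
for $k$. Given $C_k=C$ and $C_k'=C'$, the probability of reaching level $k+1$
with index $j$ is
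\[
\frac{u_{C\cup C'}(j)^2}{\Lambda^2}\cdot
\frac{2\,u_C(j)^2}{u_C(j)^2+u_{C'}(j)^2},
\]
read as zero if $u_C(j)=u_{C'}(j)=0$. The pairs $(C,C')$ and $(C',C)$ are
equally likely, and averaging over the two gives
$u_{C\cup C'}(j)^2/\Lambda^2$. This proves the claim. At the last level it
gives the stated output probabilities.

Sampling without replacement has no more variance than sampling with
replacement. So level $k$ is reached with probability
$\E\norm{u_{C_k}}^2/\Lambda^2\le\norm{x}^2/\Lambda^2+2^{-k}$. The work at that
level is $O(2^k)$, and summing over $k$ gives both time bounds for a call. For
the last statement, take $\Lambda=4L$, repeat until an index is returned, and
apply Wald's identity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tv}]
For unit vectors,
$\norm{u^{\circ2}-v^{\circ2}}_1\le\norm{u-v}\norm{u+v}\le2\norm{u-v}$. Hence
for all $y$,
\begin{equation}\label{eq:lip}
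\norm{\cD_y-\cD_x}_1\le\min\{2,\,4\norm{y-x}/\norm{x}\}.
\end{equation}
Scale so that $\norm{x}=1$, and let $Z=Y-x$. Then
\[
\cD_Y-\cD_x=(Y^{\circ2}-x^{\circ2})+(1-\norm{Y}^2)\cD_x
+(1-\norm{Y}^2)(\cD_Y-\cD_x).
\]
Since $\E Z=0$, the expectations of the first two terms each have $\ell_1$
norm $\E\norm{Z}^2$. Since $|1-\norm{Y}^2|\le2\norm{Z}+\norm{Z}^2$, the third
term has $\ell_1$ norm at most $10\norm{Z}^2$ by \eqref{eq:lip}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coin}]
Let $N=\lceil1/\xi\rceil$ and $g=\log(4N^2)$. Run two independent walks
$S_t,S_t'$ from $0$, with the signs as steps. At time $t\ge1$, reject if either
walk is at $0$. Otherwise accept if $|S_t|\ge2\sqrt{2gt}$ or $t=N$.

The ballot theorem says that, given $S_t$, the walk avoids $0$ at times
$1,\dots,t$ with probability $|S_t|/t$. So the event $\mathcal A_t$ that both
walks do so has probability
\[
\Pr[\mathcal A_t]=(\E|S_t|/t)^2\in[\theta^2,\ \theta^2+1/t].
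\]
By Hoeffding's inequality, except with probability $4Ne^{-g}=1/N$, both walks
are at distance less than $\sqrt{2gt}$ from $\theta t$ for all $t\le N$.
Assume this event. If $|S_t|\ge2\sqrt{2gt}$, then $|\theta|>\sqrt{2g/t}$, so
neither walk is at $0$ at any time from $t$ to $N$. Thus we accept exactly
when $\mathcal A_N$ holds, and the acceptance probability is within $2/N$ of
$\theta^2$. On the same event we stop by time
$t_1=\lceil18g/\theta^2\rceil$. The expected number of steps is therefore at
most
\[
1+\sum_{1\le t<\min\{N,t_1\}}\Big(\theta^2+\frac1t\Big)+N\cdot\frac1N=O(g).
\qedhere
\]
\end{proof}

\section{Dynamic Data Structures for Ridge Regression}

\begin{proof}[Proof of Lemma~\ref{lem:pass}]
(a) The order in which labels leave $R$ is independent of the rows. Condition
on it, and rename the labels so that $t+1$ leaves in step $t$. Let
$\tilde x_t,\tilde y_t$ be the means of $x_t,y_t$ given the rows as well, so
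that only the column draws are averaged. For $l\in R_t$, we have $a_l(j)=0$
whenever $q(j)=0$. So, given the past, $\xi a_l(j)$ has mean $\ip{a_l}{x_t}$.
Define $Y_t\in\R^n$ by $Y_0=0$ and $Y_{t+1}=Y_t+h(b-A\tilde x_t)$. By
induction,
\[
\tilde y_t(l)=\frac{Y_t(i_l)}{\sqrt{p_{i_l}}}\quad(l>t),\qquad
\tilde x_{t+1}=\tilde x_t
+h\,\frac{Y_t(i_{t+1})}{p_{i_{t+1}}}\,A_{i_{t+1},*}^\top .
\]
It follows that $(\tilde x_t,Y_t)$ depends only on $i_1,\dots,i_t$. The last
term averages over $i_{t+1}$ to $hA^\top Y_t$. Hence $\E(\tilde x_t,Y_t)$
obeys \eqref{eq:flow}.

(b), (c) Now condition on the rows and on the first $t$ steps only. The draws
$j$ and $l^*$ are independent. Since $\norm{a_l}=F$,
\[
\E\norm{x_{t+1}-u}^2=\norm{x_t-u}^2
+\frac{2h}{|R_t|}\sum_{l\in R_t}y_t(l)\ip{a_l}{x_t-u}
+h^2F^2\norm{y_t}_t^2 .
\]
Let $g(l)=\xi a_l(j)$. The vector $y_t+h(\beta-g)$ is defined on all of $R_t$
and does not depend on $l^*$. Deleting a uniform label preserves an average in
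expectation, so
\[
\E\norm{y_{t+1}}_{t+1}^2=\norm{y_t}_t^2
+\frac{2h}{|R_t|}\sum_{l\in R_t}y_t(l)\big(\beta(l)-\ip{a_l}{x_t}\big)
+h^2\E\norm{\beta-g}_t^2 .
\]
The definition of $q$ gives $\norm{g}_t^2=\xi^2F^2q(j)=F^2x_t(j)^2/q(j)$, so
$\E\norm{g}_t^2\le F^2\norm{x_t}^2$. When we add the two displays, the terms
$\ip{a_l}{x_t}$ cancel. Put $\rho(l)=\beta(l)-\ip{a_l}{u}$ and remove the
conditioning to get
\begin{equation}\label{eq:energy}
e_{t+1}=e_t+2h\,\E\ip{y_t}{\rho}_t+h^2F^2\E\norm{y_t}_t^2
+h^2\E\norm{\beta-g}_t^2 .
\end{equation}
If $b=0$ and $u=0$, then $\beta=\rho=0$, and (b) follows.

For (c), let $r=\norm{b-Au}$. Since $R_t$ is independent of the rows,
$\E\norm{\rho}_t^2\le r^2$ and
$\E\norm{\beta}_t^2\le\norm{b}^2\le2r^2+2F^2\norm{u}^2$. Therefore
\[
2\,\E\ip{y_t}{\rho}_t\le\tfrac14\E\norm{y_t}_t^2+4r^2,\qquad
\E\norm{\beta-g}_t^2\le4r^2+8F^2\norm{u}^2+4F^2\E\norm{x_t-u}^2 .
\]
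Substitute in \eqref{eq:energy}, using $h\le1/16$ and $hF^2\le1/16$. This
gives $e_{t+1}\le(1+h/2)e_t+hM/2$, which proves (c).

(d) Step $t$ appends weight $hF|y_t(l^*)|$. This is zero for $t=0$, and its
second moment is at most $h^2F^2e_t$. Apply Cauchy--Schwarz to the sum.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prox}]
Let $(\bar x,\bar y)=\bar z=\sum_t\Pr[T=t]\,z_t$, with $z_t$ from
\eqref{eq:flow}. The sum converges because
$\norm{I+hK}\le\sqrt{1+h^2F^2}<1+h$. Separating the term $t=0$ gives
\[
(1+h)\bar z=hz_0+(I+hK)\bar z+hf,\qquad\text{that is,}\qquad
\bar z=z_0+K\bar z+f .
\]
So $\bar x=x_0+A^\top\bar y$ and $\bar y=b-A\bar x$, which gives
$\E w=\bar x=Q(x_0+A^\top b)$. Summing geometric series gives
$\E(1+h/2)^T=2$ and $\E[T^2(1+h/2)^T]=O(h^{-2})$. The other two claims now
follow from Lemma~\ref{lem:pass}(c) and (d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
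First let $d'=1$. Regard $w_0,w_1,\dots$ as an infinite sequence independent
of $J$. Every $w_k$ lies in the row space of $A$. On that space $\sigma^2Q$
has norm at most $\sigma^2/(1+\sigma^2)\le1/2$, and
$\sum_k(\sigma^2Q)^kQ=(Q^{-1}-\sigma^2I)^{-1}=(A^\top A+\lambda I)^{-1}$. By
Lemma~\ref{lem:prox}, $\E w_k=(\sigma^2Q)^kQA^\top b$. Hence
\begin{equation}\label{eq:bias}
\Big\|x^*-\sum_{k\le k_0}\E w_k\Big\|=\norm{(\sigma^2Q)^{k_0+1}x^*}
\le2^{-k_0-1}\norm{x^*}.
\end{equation}

Lemma~\ref{lem:prox} with $u=x^*$ gives
$\E\norm{w_0-x^*}^2\le3\norm{x^*}^2+10\norm{b-Ax^*}^2$, so
$\E\norm{w_0}^2\le20\Delta$. With $b=0$ and $u=0$ it gives
$\E[\norm{w_{k+1}}^2\mid w_k]\le(\frac14+\frac2{24})\norm{w_k}^2$. It also
shows that the weight appended in forming $w_k$ has second moment
$O(3^{-k}\psi\Delta)$. By Minkowski's inequality, the weight $L_k$ of $w_k$ is
bounded uniformly in $k$:
\begin{equation}\label{eq:moments}
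\E\norm{w_k}^2\le20\cdot3^{-k}\Delta,\qquad\E L_k^2=O(\psi\Delta).
\end{equation}
The output $Z=2^{J+1}w_J$ therefore satisfies
\[
\E Z=\sum_k\E w_k=x^*,\qquad
\E\norm{Z}^2=\sum_k2^{k+1}\E\norm{w_k}^2\le120\Delta .
\]

Let $N$ be the total number of rows drawn. The size of $Z$ is at most $N$, and
the time is $O(N^2)$. Given $J$, the number $N$ is a sum of $1+24J$ geometric
variables of mean $O(\psi)$, so
\begin{equation}\label{eq:time}
\E[N^4\mid J]=O((J+1)^4\psi^4).
\end{equation}
Thus the expected size is $O(\psi)$ and the expected time is $O(\psi^2)$.
Averaging $\lceil120/\eps^2\rceil$ independent copies proves the theorem for
$d'=1$. The matrix $S$ selects the rows used, and $\tilde X$ lists their
coefficients.

No random choice in Algorithms~\ref{alg:pass} and~\ref{alg:ridge} depends on
$b$. For general $d'$ we use the same choices for all columns of $B$, and add
the error bounds.
\end{proof}

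\begin{proof}[Proof of Corollary~\ref{cor:access}]
Apply Theorem~\ref{thm:main} with accuracy $\eps/(10\sqrt\Gamma)$, so that $y$
averages $m=O(\Gamma/\eps^2)$ copies. By Markov's inequality, each of the
following fails with probability at most $1/100$: the error is at most
$\eps\norm{x^*}$, the time is $O(m\psi^2)$, and the size is $O(m\psi)$. We
stop if the time bound is exceeded.

Let $k_0=\lceil\log_2(100m)\rceil$. With probability $99/100$, all copies have
$J\le k_0$. By \eqref{eq:moments},
\[
\E[2^{J+1}L_J\,1_{J\le k_0}]=\sum_{k\le k_0}\E L_k=O(k_0\sqrt{\psi\Delta}).
\]
So, except with a further probability $1/100$, the weight of $y$ is
$O(k_0\sqrt{\psi\Delta})$. Since $\norm{y}\ge\norm{x^*}/2$,
Lemma~\ref{lem:trial} gives a sample in expected time
$O(s)+\tO(\psi\Gamma)$, where $s$ is the size of $y$.

For a consistent system, first draw $m_0=O(\psi\log(2\psi))$ rows from $p$,
scaling row $i$ by $1/\sqrt{m_0p_i}$, to form $S_0A$. On the row space of $A$,
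which has dimension at most $\psi$, the matrix $(S_0A)^\top S_0A$ is a sum of
independent positive semidefinite terms of norm $F^2/m_0$, with mean at least
$\sigma^2I$. By the matrix Chernoff bound \cite[Theorem 1.1]{Tro12}, its least
eigenvalue there is below $\sigma^2/2$ with probability at most
$\psi e^{-m_0/(8\psi)}\le1/100$. Otherwise the consistent system
$S_0Ax=S_0b$ has least-norm solution $x^*$. Since $\norm{S_0A}_F=F$, its
parameter is at most $2\psi$. Solve it as above and merge the terms that use
the same row. Merging does not increase the weight, and leaves $s\le m_0$.
\end{proof}

\section{Sampling from the Ridge Regression Solution}

In both parts it suffices to obtain error $O(\delta)$ and then rescale
$\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:sample}(a)]
Let $k_0=\lceil\log_2(1/\delta)\rceil$, and let $Y$ be the average of
$m=\lceil\Gamma/\delta\rceil$ independent copies of $\sum_{k\le k_0}w_k$. By
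\eqref{eq:bias} and \eqref{eq:moments},
$\norm{\E Y-x^*}\le\delta\norm{x^*}$ and
$\E\norm{Y-\E Y}^2=O(\Delta/m)=O(\delta)\norm{x^*}^2$. By Lemma~\ref{lem:tv}
and \eqref{eq:lip}, a sample from $\cD_Y$ has error $O(\delta)$.

It remains to bound the time. Apply Chebyshev's inequality to the $m$ copies,
using \eqref{eq:moments} and \eqref{eq:time}. Except with probability
$O(\delta)$, building $Y$ takes time $\tO(m\psi^2)$, its size is
$\tO(m\psi)$, its weight is $\tO(\sqrt{\psi\Delta})$, and
$\norm{Y}\ge\norm{x^*}/4$. In that case some $t_0=\tO(m\psi)$ bounds both the
longest trial and the expected time to the first successful trial. From the
start of any trial, a success comes within time $2t_0$ with probability at
least $1/2$. So it comes within time $O(t_0\log(1/\delta))$ except with
probability $\delta$. Stopping the algorithm at time $\tO(m\psi^2)$ therefore
adds $O(\delta)$ to the error.
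\end{proof}

For part (b) we need bounds on the damped iteration. Let $P=I+hK-hD$ with
$h=1/(16\psi)$. Let $\mathcal V$ be the space of pairs $(x,y)$ with $x$ in the
row space of $A$. It is invariant under $P$ and contains the columns of $K$.

\begin{lemma}[Damping]\label{lem:damp}
For $t\ge0$, $z\in\mathcal V$, $j\in[d]$ and $c\in[d+n]$,
\[
\norm{P^tz}\le2e^{-ht/4}\norm{z},\qquad
\norm{\mathbf e_j^\top P^tK}\le2e^{-ht/4}k_j,\qquad
|(P^tK)_{jc}|\le|K_{jc}|+9k_jk_c .
\]
\end{lemma}

\begin{proof}
Let $A=\sum_i\sigma_iu_iv_i^\top$ be a thin SVD. On the plane with basis
$(v_i,0),(0,u_i)$, the map $P$ acts as $I+hM$, where
$M=\left(\begin{smallmatrix}-\lambda&\sigma_i\\-\sigma_i&-1
\end{smallmatrix}\right)$. For $w=(w_1,w_2)$, let
\[
\Phi(w)=\frac{\det[Mw,\,w]}{\sigma_i}
=w_1^2+w_2^2+\frac{1-\lambda}{\sigma_i}\,w_1w_2 .
\]
Since $1-\lambda=\sigma^2\le\sigma\le\sigma_i$, we have
$\frac12\norm{w}^2\le\Phi(w)\le\frac32\norm{w}^2$. The matrix $I+hM$ commutes
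with $M$, so it multiplies $\Phi$ by
\[
\det(I+hM)=1-h(1+\lambda)+h^2(\lambda+\sigma_i^2)\le1-h/2 .
\]
Thus $\norm{(I+hM)^t}^2\le3e^{-ht/2}$. These planes are mutually orthogonal,
and on their orthogonal complement in $\mathcal V$ we have $P=(1-h)I$. This
proves the first bound.

The map $P^tK$ has norm at most $2e^{-ht/4}\sigma_i$ on the $i$-th plane, and
vanishes on the orthogonal complement of the planes. Since
$\sum_i\sigma_i^2v_i(j)^2=k_j^2$, the second bound follows.

For the third, iterate
$\mathbf e_j^\top P=(1-h\lambda)\mathbf e_j^\top+hK_{j,*}$ to get
\[
(P^tK)_{jc}=(1-h\lambda)^tK_{jc}
+h\sum_{r<t}(1-h\lambda)^{t-1-r}K_{j,*}P^rK_{*,c}.
\]
Now use $\norm{K_{j,*}}=k_j$, the first bound, and
$2h\sum_{r\ge0}e^{-hr/4}\le9$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:entry}]
(a) Ignore the abort rule, and let $z_t$ be the iterate after $t$ steps. The
vector $z^*=(x^*,b-Ax^*)\in\mathcal V$ has $\norm{z^*}^2=\Delta\le1$, and the
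normal equations say that $z^*=Pz^*+hf$. Since
$z_{t+1}=Pz_t+hf+hK(\hat z_t-z_t)$,
\begin{equation}\label{eq:mart}
z_t=z^*-P^tz^*+\sum_{r<t}hP^{t-1-r}K(\hat z_r-z_r).
\end{equation}
Given the past, the expected multiplicity of $c$ in $\mathcal H$ is $\pi(c)$.
So $\hat z_r$ has conditional mean $z_r$. Let $\bar x$ be the first block of
$z^*-P^Tz^*$. Then $\E X=\bar x$, and $\norm{\bar x-x^*}\le2e^{-\ell}$ by
Lemma~\ref{lem:damp}.

For a fixed matrix $G$, the vector $G(\hat z_r-z_r)$ is a sum of conditionally
independent centered terms, one for each trial or draw. Because
$z_r(c)^2\le\pi(c)$, each term has norm at most
$2\max_{c:\pi(c)>0}\norm{G_{*,c}}/\sqrt{\pi(c)}$. Their second moments sum to
at most
\[
\sum_{c:\pi(c)>0}\norm{G_{*,c}}^2\,\frac{z_r(c)^2}{\pi(c)}\le\norm{G}_F^2 .
\]
We view the sum in \eqref{eq:mart} as a martingale with these terms as its
increments.

First take $G=hP^rK$ for $r<t$. Then $\norm{G_{*,c}}\le2he^{-hr/4}k_c$ and
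$\pi(c)\ge k_c^2/(2F^2)$. The increments are $O(hF)=O(1)$, and the total
variance is $O(hF^2)=O(1)$. By \eqref{eq:bern}, for an absolute constant $C_0$,
\begin{equation}\label{eq:norm}
\E\norm{z_t}^2=O(1),\qquad\Pr[\norm{z_t}>C_0\ell]\le2e^{-\ell}.
\end{equation}

Next take $G=h\,\mathbf e_j^\top P^rK$. By the second bound of
Lemma~\ref{lem:damp}, the total variance is $O(hk_j^2)=O(\omega(j)^2)$. If $j$
is the target, then also $\pi(c)\ge K_{jc}^2/k_j^2$. By the third bound, each
increment is then at most $2h(k_j+9\sqrt2\,Fk_j)=O(\omega(j))$. Now
\eqref{eq:bern} completes (a).

(b) Given the past, $|\mathcal H|$ is a sum of independent indicators with
mean at most $\norm{z_t}^2+2$. If $\norm{z_t}\le C_0\ell$, it exceeds $\ell^3$
with probability at most $e^{-\ell}$, by the Chernoff bound and because $\ell$
is large. By \eqref{eq:norm}, the algorithm aborts with probability at most
$3Te^{-\ell}\le e^{-2\ell/3}$.

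Each index $c\in\mathcal H$ appends a term of norm
$hk_c|z(c)|/\pi(c)\le\sqrt2\,hF\le1/\sqrt\psi$. The coefficient of $f$ is at
most one, and $\norm{f}=\norm{b}\le1+F\le2\sqrt\psi$. At most $T\ell^3$ terms
are appended, which gives the bounds on size and weight. In particular
$N\le\psi\ell^{O(1)}$ in each step. By Lemma~\ref{lem:trial}, step $t$ has
conditional expected time at most $\psi\ell^{O(1)}(1+\norm{z_t}^2)$, including
the evaluation of $z_t(c)$ for $c\in\mathcal H$. Sum over the $T=O(\psi\ell)$
steps and use \eqref{eq:norm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}(b)]
Let $\ell=\lceil C\log(2\psi\Gamma/\delta)\rceil$ for a large constant $C$.

\emph{Scale.} Apply Corollary~\ref{cor:access} with $\eps=1/4$. Estimate
$\norm{y}$ from the number of calls to \textsc{Trial} needed for a large
constant number of successes. With a time limit of $\psi^2\Gamma\ell^{O(1)}$,
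this gives $\norm{x^*}$ within a factor of two with probability at least
$2/3$. The median of $O(\ell)$ repetitions fails with probability at most
$e^{-\ell}$. Assume for now that it succeeds. Rescale $b$ so that
$1/(16\Gamma)\le\norm{x^*}^2\le1/\Gamma$. Then $\Delta\le1$.

\emph{Proposal.} Run \textsc{EntryEst} $\ell$ times without a target, to get
$X_1,\dots,X_\ell$. Define $W\ge0$ by
\[
W(j)^2=\omega(j)^2+\sum_{r=1}^\ell X_r(j)^2 .
\]
By Lemma~\ref{lem:entry}, $\E\norm{W}^2=O(\ell)$. By the same lemma and
Chebyshev's inequality, there is a constant $C_1$ such that
$|X_r(j)-\bar x(j)|\le C_1\omega(j)$ with probability at least $1-1/e$,
allowing for aborts. Call $j$ \emph{bad} if $|\bar x(j)|>(C_1+1)W(j)$. This
requires all $\ell$ runs to fail at $j$, so each $j$ is bad with probability
at most $e^{-\ell}$.

Fix $\Lambda$ with $\psi\le\Lambda^2\le\psi\ell^{O(1)}$ that is at least four
times every possible weight of $\omega,X_1,\dots,X_\ell$. Here $\omega$ is
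represented by a single term. A \emph{round} picks one of these $\ell+1$
vectors uniformly and calls \textsc{Trial} on it. It thus proposes $j$ with
probability $W(j)^2/((\ell+1)\Lambda^2)$. Zero columns of $A$ are never
proposed.

\emph{Acceptance.} If $j$ is proposed, put $U(j)=C_2\ell W(j)$ for a large
constant $C_2$. To generate a sign, run \textsc{EntryEst} afresh with target
$j$, clip $X(j)/U(j)$ to $[-1,1]$, and draw a sign with that mean. Apply
Lemma~\ref{lem:coin} to these signs with $\xi=e^{-\ell/3}$. If it accepts,
output $j$. Let $\alpha(j)$ be the acceptance probability, given $W$.

Suppose $j$ is not bad. By Lemma~\ref{lem:entry}, the value $X(j)/U(j)$
without the abort rule has mean $\bar x(j)/U(j)$ and second moment at most
one. Aborting or clipping changes it with probability $O(e^{-2\ell/3})$. By
Cauchy--Schwarz, the signs have mean $\bar x(j)/U(j)+O(\xi)$. Therefore
$\nu(j)=U(j)^2\alpha(j)$ satisfies
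\[
|\nu(j)-\bar x(j)^2|=O(\xi)\,U(j)^2 .
\]
If $j$ is bad, then $W(j)\le|\bar x(j)|$, so
$|\nu(j)-\bar x(j)^2|=O(\ell^2)\,\bar x(j)^2$. Sum over $j$, average over
$W$, and use $\norm{\bar x-x^*}\le2e^{-\ell}$. For $C$ large this gives
\[
\E\norm{\nu-(x^*)^{\circ2}}_1=O(\ell^3\xi)\le\delta^2/(16\Gamma).
\]
So $\norm{\nu-(x^*)^{\circ2}}_1\le\delta\norm{x^*}^2$, except with probability
$\delta$ over $W$.

Given $X_1,\dots,X_\ell$, the rounds are independent, and each outputs $j$
with probability $\nu(j)/M$, where $M=C_2^2\ell^2(\ell+1)\Lambda^2$. On the
event above, the first output is within total variation distance $\delta$ of
$\cD_{x^*}$, and a round produces an output with probability at least
$1/(32M\Gamma)$. We allow $\lceil32M\Gamma\log(1/\delta)\rceil$ rounds. All of
them fail with probability at most $\delta$, and then we output any index.

\emph{Time.} Averaged over $W$, the call to \textsc{Trial} in a round takes
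expected time $\ell^{O(1)}$ and proposes an index with probability
$O(1/\psi)$. By Lemmas~\ref{lem:coin} and~\ref{lem:entry} and Wald's identity,
a proposal takes expected time $\psi^2\ell^{O(1)}$. There are at most
$\psi\Gamma\ell^{O(1)}$ rounds. So the expected total time is at most some
known $\cT=\psi^2\Gamma\ell^{O(1)}$.

This assumed that the scale was correct. To cover the other case, stop the
whole algorithm at time $\cT/\delta$. This adds at most $\delta$ to the error.
A wrong scale then adds at most $e^{-\ell}$ to the error, and at most
$e^{-\ell}\cT/\delta\le\cT$ to the expected time.
\end{proof}

\section{Sampling from a Low-Rank Approximation}

\begin{proof}[Proof of Theorem~\ref{thm:lra}]
The six uniform densities convolve to a density on
$[-\frac1{12},\frac1{12}]$, so $\varphi$ takes the stated values. Condition on
$t$, and let $h=t/\nu$, so that $h^2F^2\le1/\nu$. Since $T$ is Poisson,
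$\E(I+hK)^T=e^{tK}$, whose upper left block is $\cos(t\sqrt{A^\top A})$. By
Lemma~\ref{lem:pass}(a), the pass has mean $\cos(t\sqrt{A^\top A})x_0$. By
parts (b) and (d),
\begin{align*}
\E\norm{x_T}^2&\le\E(1+1/\nu)^T\norm{x_0}^2=e\norm{x_0}^2,\\
\E L_+^2&\le\nu^{-1}\,\E[T(T-1)(1+1/\nu)^{T-1}]\,\norm{x_0}^2
=e(\nu+1)\norm{x_0}^2 .
\end{align*}
Now average over $t$. The ratio $g/\varrho$ is bounded, and $\E t^4<\infty$.
By \eqref{eq:filter}, the vector \eqref{eq:lra} has mean
$\varphi(\sqrt{A^\top A})x_0=(A_\tau)_{i,*}^\top$. Its second moment is
$O(\norm{x_0}^2)$, its expected size is $O(\psi_\tau)$, and its weight has
second moment $O(\psi_\tau\norm{x_0}^2)$. It takes expected time
$O(\E(T+1)^2)=O(\psi_\tau^2)$. Averaging gives the error bound and preserves
the weight bound. The sampling time follows from Markov's inequality and
Lemma~\ref{lem:trial}.
\end{proof}

\section{Lower Bounds}

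\begin{proof}[Proof of Lemma~\ref{lem:hard}]
In both cases $\norm{A}_F^2/\mu\le4(3k+1)\le\psi$. Let
$\Theta=\diag(\theta^{\circ2})$. By the law of large numbers,
$G^\top\mathbf 1/N\to\theta$ and
$G^\top G/N\to\Sigma=I-\Theta+\theta\theta^\top$. Note that
$\norm{\Sigma-I}\le\eta^2\le1/400$.

For \eqref{eq:wide}, $AA^\top$ tends to
$\left(\begin{smallmatrix}1&\theta^\top\\\theta&\Sigma+I
\end{smallmatrix}\right)$, whose eigenvalues are within $\eta+\eta^2$ of $1$
or $2$. So for large $N$ the system is consistent, and the singular values lie
in $[1/2,2]$. Write $x^*=A^\top(y_0,y)$, where
$AA^\top(y_0,y)=\mathbf e_1$. In the limit,
$y=-(2I-\Theta)^{-1}\theta$ and $\norm{x^*}^2=y_0=1-\theta^\top y\le1+\eta^2$.
Also $\norm{x^*}\ge1$ for every $N$, because the first row of $A$ is a unit
vector. Finally $w=-H^\top y$ tends to $H^\top(2I-\Theta)^{-1}\theta$. This is
within $\eta^3/2\le\alpha/400$ of $H^\top\theta/2=\alpha v/\sqrt k$.

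For \eqref{eq:tall}, $A^\top A$ tends to a matrix whose eigenvalues are within
$\eta^2$ of $1$ or $(3\pm\sqrt5)/2$. So again the singular values lie in
$[1/2,2]$. The solution is $x^*=(u,H^\top u,1)$ with
$u=g(G^\top G)^{-1}G^\top\mathbf 1\to g\Sigma^{-1}\theta$. The limit of
$w=H^\top u$ is within $g\eta^3/(1-\eta^2)\le\alpha/399$ of
$gH^\top\theta=\alpha v/\sqrt k$. It follows that $1\le\norm{x^*}\le2$ for
large $N$. The residual has norm at most $g$, so
$\Delta\le\norm{x^*}^2+4g^2\le\Gamma\norm{x^*}^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose the algorithm uses at most $\cT$ operations. We enforce this limit on
all inputs, choose $v$ uniformly, and take $N$ large enough that failures of
Lemma~\ref{lem:hard} are negligible in the estimates below.

The magnitudes of all entries of $A$ and $b$ are fixed. So norms and sampled
indices carry no information, and an operation reveals at most one entry of
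$G$. Let $v$ and $v'$ differ in one bit, and put $\zeta=\eta/k$. Under these
two strings, the means of an entry of $G$ differ by $\zeta$ and are at most
$1/20$ in absolute value. Consider the log-likelihood ratio of the transcript
under $v$ against $v'$. Each newly read entry adds a term of absolute value at
most $2\zeta$. Under $v$, the conditional mean of that term is a
Kullback--Leibler divergence. It is at most the corresponding $\chi^2$
divergence, and hence at most $2\zeta^2$. Note also that
\begin{equation}\label{eq:zeta}
1/\zeta^2\ge k^2\Gamma/(8\alpha^2)=\Omega(\psi^2\Gamma/\alpha^2).
\end{equation}

(a) Take $\alpha=100\eps$. When the algorithm succeeds, the block of $y$ that
approximates $w$ is within $\alpha/100+2\eps=0.03\alpha$ of
$\alpha v/\sqrt k$. Guess each bit by rounding its entry to $0$ or
$\alpha/\sqrt k$. A wrong bit contributes at least $\alpha^2/(4k)$ to the
squared distance, so at most $0.0036k$ bits are wrong. Hence some bit $v(j)$
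is guessed correctly with probability at least $0.6$, using $\cT$ operations.
Given the other bits, the two transcript distributions have divergence at most
$2\cT\zeta^2$. By Pinsker's inequality, the guess is correct with probability
at most $\frac12+\frac12\zeta\sqrt{\cT}$. Thus $\cT\ge0.04/\zeta^2$, and
\eqref{eq:zeta} gives the claim.

(b) Take $\alpha=100\sqrt\delta$. Let $P_v(j)$ be the probability, over $G$
and the algorithm, that the output is the $j$-th position of $w$. By
Lemma~\ref{lem:hard}, the squared norm of $w$ is at least
$\alpha^2(\norm{v}^2/k-1/50)$ on the support of $v$, and at most
$10^{-4}\alpha^2$ off it. Since $1\le\norm{x^*}^2\le4$ and
$\delta=10^{-4}\alpha^2$,
\begin{equation}\label{eq:gap}
\E_v\sum_{j:v(j)=1}P_v(j)\ge0.1\alpha^2,\qquad
\E_v\sum_{j:v(j)=0}P_v(j)\le0.001\alpha^2 .
\end{equation}
By \eqref{eq:zeta} we may assume $\cT\zeta^2\le1/4$. The conditional means in
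the log-likelihood ratio then sum to at most $1/2$. By Azuma's inequality, the
log-likelihood ratio exceeds one under $v$ with probability at most
$\beta=\exp(-1/(32\cT\zeta^2))$. Hence $P_v(j)\le eP_{v'}(j)+\beta$, where
$v'$ is $v$ with bit $j$ flipped. Sum over the $j$ with $v(j)=1$ and average
over $v$. By \eqref{eq:gap}, $0.1\alpha^2\le0.003\alpha^2+k\beta$. Therefore
$\cT=\Omega\big(1/(\zeta^2\log(k/\alpha^2))\big)$, and \eqref{eq:zeta} gives
the claim.
\end{proof}

\end{document}
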